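\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\def\S{\mathfrak{S}}
\def\B{\mathcal{B}}
\def\Q{\mathbb{Q}}
\def\DES{\operatorname{DES}}
\def\LPK{\operatorname{LPK}}
\def\AR{\mathsf{AR}}
\def\DR{\mathsf{DR}}
\def\LC{\mathsf{LC}}
\def\RC{\mathsf{RC}}
\def\oar{\mathsf{oar}}
\def\ear{\mathsf{ear}}
\def\odr{\mathsf{odr}}
\def\lpk{\mathsf{lpk}}
\def\mna{\mathsf{mna}}
\def\mnd{\mathsf{mnd}}

\begin{document}

\title[Parity statistics on $321$-avoiding permutations]
{Parity statistics on $321$-avoiding permutations without Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Liu and Yan solved a problem of Kitaev and Zhang by showing that the
generating function of $321$-avoiding permutations by odd and even ascending
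runs satisfies an explicit equation of degree $4$. They also obtained an
equation of degree $6$ for odd and even left peaks. Both proofs end with an
elimination by computer. We derive both equations by hand, in forms that fit
on one line, and find the first generating function in closed form. Short
proofs of two of their bijective theorems on stack-sortable permutations are
included.
\end{abstract}

\maketitle

\section{Introduction}

Write $\S_n$ for the set of permutations of $[n]=\{1,\dots,n\}$, and
$\S_n(\sigma)$ for those having no subsequence in the same relative order as
$\sigma$. Both $\S_n(321)$ and the set $\S_n(231)$ of \emph{stack-sortable}
permutations are counted by the Catalan number
$C_n=\frac1{n+1}\binom{2n}{n}$; see~\cite{Knu}. Barnabei, Bonetti and
Silimbani~\cite{BBS} refined the count of $\S_n(321)$ by the number of
descents. This paper concerns two further refinements, which take parities
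into account.

The descent set of $\pi\in\S_n$ is $\DES(\pi)=\{i:\pi_i>\pi_{i+1}\}$. The
maximal increasing and maximal decreasing factors of $\pi$ are its
\emph{ascending} and \emph{descending runs}, and their lengths form the
multisets $\AR(\pi)$ and $\DR(\pi)$. A \emph{left peak} is a letter $\pi_i$
with $i<n$ and $\pi_{i-1}<\pi_i>\pi_{i+1}$, where $\pi_0=0$. The left peaks
form the set $\LPK(\pi)$. We use the following statistics:
\begin{itemize}
\item $\oar(\pi)$ and $\ear(\pi)$ count the ascending runs of odd and of even
length, and $\odr(\pi)$ counts the descending runs of odd length;
\item $\lpk_o(\pi)$ and $\lpk_e(\pi)$ count the odd and the even left peaks.
\end{itemize}
For example, $\pi=24135$ has $\AR(\pi)=\{2,3\}$ and $\LPK(\pi)=\{4\}$. The
largest possible numbers of non-overlapping ascents and descents in $\pi$ are
$\mna(\pi)=(n-\oar(\pi))/2$ and $\mnd(\pi)=(n-\odr(\pi))/2$.

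\begin{problem}[Kitaev and Zhang~\cite{KZ}]\label{pb}
How is $\mna$ distributed over $\S_n(321)$?
\end{problem}

Lin, Liu and Yan~\cite[Theorem~1.6]{LLY} answered this question by giving
algebraic equations for
\[
G=\sum_{n\ge1}t^n\!\!\sum_{\pi\in\S_n(321)}\!\!x^{\oar(\pi)}y^{\ear(\pi)}
\quad\text{and}\quad
M=\sum_{n\ge1}t^n\!\!\sum_{\pi\in\S_n(321)}\!\!x^{\lpk_e(\pi)}y^{\lpk_o(\pi)}.
\]
Our main purpose is a short proof of their theorem, which we state in a
compact form. Multiplying out gives the equations printed in~\cite{LLY}, apart
from three misprints there that are listed in the Appendix.

\begin{theorem}\label{thm:gf}
The series $G$ and $M$ are algebraic.
\begin{itemize}
\item[(i)] Put
\begin{gather*}
K=1+tx+t^2(y-1),\qquad \Delta=t^2y^2+4tx+4,\qquad \rho=1+4t^2-2t^2y,\\
c=x+t(x^2+y-y^2),\qquad e=(x^2-y^2)(1+tx)^2.
\end{gather*}
Then $G$ satisfies the equation of degree $4$
\begin{equation}\label{eq:G}
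t\Delta H^2+\rho eH+te^2=0,\quad\text{where}\quad H=tK(G+y)^2-cG.
\end{equation}
In particular, $A=G(t,x,1)$ satisfies
\begin{equation}\label{eq:A}
t(t^2+4tx+4)H_1^2+(1+2t^2)e_1H_1+te_1^2=0,
\end{equation}
where $H_1=t(1+A)^2-xA$ and $e_1=(x^2-1)(1+tx)$.

\item[(ii)] Put $a=x-1$, $b=y-1$, $d=x-y$, $\kappa=1-abt^2$, $N=1+M$ and
\[
\ell=(1-bt)(1+atN)-\kappa N(1-tN),\qquad m=xt+(1-at)(1-tN).
\]
Then $M$ satisfies the equation of degree $6$
\begin{equation}\label{eq:M}
(tdm-\ell)\bigl(dm^2-2(a+b)t\ell m+dt^2\ell^2\bigr)+4t\ell^2m=0.
\end{equation}
\end{itemize}
\end{theorem}

The coefficient of $t^nx^{n-2k}$ in $A$ counts the $\pi\in\S_n(321)$ with
$\mna(\pi)=k$, so \eqref{eq:A} answers Problem~\ref{pb}.

The only earlier proof that we know is the one in~\cite{LLY}. For~(i), it sorts
Dyck paths into four parity classes and derives three functional equations by a
long case analysis. For~(ii), it passes to $\S_n(231)$ through the
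Simion--Schmidt and Foata--Zeilberger bijections and sets up nine equations.
Each system is then reduced by a Gr\"obner basis computation in Maple.

Here both parts start from the usual encoding of $\S_n(321)$ by Dyck
words~\cite{Kra}. For~(i), the key input is a theorem of Barnabei, Bonetti,
Elizalde and Silimbani~\cite[Theorem~5.1]{BBES}, whose short proof we repeat.
We sum it by inclusion--exclusion, in the manner of the cluster
method~\cite{GJ} and of Gessel's run theorem (see~\cite{Zhu}). This expresses
$G$ through two values of the Catalan series, and gives the closed
form~\eqref{eq:closed}. For~(ii), we use the kernel method (see~\cite{BF}). The
kernel is a quartic polynomial, and \eqref{eq:M} turns out to be its classical
resolvent cubic in disguise.

Two bijective results of~\cite{LLY}, Theorems~1.3 and~1.5 there, also have
short proofs. Let $\B_n$ be the set of binary trees with $n$ nodes. Deleting
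the right edges of $T\in\B_n$ leaves a collection of paths, the \emph{left
chains}, whose numbers of nodes form the multiset $\LC(T)$. Right chains and
$\RC(T)$ are defined symmetrically. The \emph{Catalan--Schett polynomial}
$C_n(x,y)$ counts $\B_n$, with $x$ marking the odd elements of $\LC(T)$ and $y$
those of $\RC(T)$.

\begin{theorem}\label{thm:bij}
Let $n\ge1$.
\begin{itemize}
\item[(i)] Some bijection $\Upsilon:\S_n(231)\to\B_n$ takes
$(\DR(\pi),\AR(\pi^{-1}))$ to $(\LC(T),\RC(T))$, where $T=\Upsilon(\pi)$.
\item[(ii)] Some bijection $\Psi:\S_n(321)\to\S_n(231)$ preserves $\LPK$.
\end{itemize}
\end{theorem}

Part~(i) gives at once
$C_n(x,y)=\sum_{\pi\in\S_n(231)}x^{\odr(\pi)}y^{\oar(\pi^{-1})}$, as well as
the equivalent statement about $(\mnd(\pi),\mna(\pi^{-1}))$. We do not revisit
the other bijections of~\cite{LLY}.

Section~\ref{sec:bij} contains two lemmas on Dyck words and the proof of
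Theorem~\ref{thm:bij}. Theorem~\ref{thm:gf} is proved in Section~\ref{sec:gf},
which depends only on Section~\ref{sec:dyck}.

\section{Bijections}\label{sec:bij}

\subsection{From $321$-avoiding permutations to Dyck words}\label{sec:dyck}

A \emph{Dyck word} of order $n$ has $n$ letters $U$ and $n$ letters $D$, and no
prefix with more $D$'s than $U$'s. For $\pi\in\S_n(321)$, put $\mu_0=0$,
$\mu_i=\max(\pi_1,\dots,\pi_i)$ and
\[
\omega(\pi)=U^{\mu_1-\mu_0}D\,U^{\mu_2-\mu_1}D\cdots U^{\mu_n-\mu_{n-1}}D.
\]
For example, $\omega(24135)=UUDUUDDDUD$. The following facts are well known.

\begin{lemma}\label{lem:dyck}
The map $\omega$ is a bijection from $\S_n(321)$ to the Dyck words of order
$n$. Moreover:
\begin{itemize}
\item[(a)] $i\in\DES(\pi)$ if and only if the $(i+1)$-th $D$ is immediately
preceded by $UD$;
\item[(b)] $v\in\LPK(\pi)$ if and only if the $v$-th $U$ is immediately
followed by $DD$.
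\end{itemize}
\end{lemma}

\begin{proof}
Dyck words correspond to weakly increasing sequences with $i\le\mu_i\le n$.
Call $\pi_i$ a \emph{record} if $\mu_i>\mu_{i-1}$. A permutation avoids $321$
exactly when each non-record is smaller than all later letters. So $\pi$ is
recovered by the following rule: $\pi_i=\mu_i$ if $\mu_i>\mu_{i-1}$, and
otherwise $\pi_i$ is the least positive integer not yet used. That integer is
at most $i\le\mu_i$. Hence the rule turns every such sequence into a
$321$-avoiding permutation with the prescribed maxima.

The same criterion shows that $i$ is a descent exactly when $\pi_i$ is a record
and $\pi_{i+1}$ is not. This is~(a). In that case $\pi_i$ is a left peak, and
the $U$ just before the $i$-th $D$ is the $\pi_i$-th $U$. Every left peak is
the top of a descent, so (b) follows.
\end{proof}

Call a set of integers \emph{sparse} if no two of its elements are consecutive.

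\begin{lemma}[Barnabei, Bonetti, Elizalde and Silimbani~\cite{BBES}]
\label{lem:sparse}
Let $S\subseteq[n-1]$. The number of $\pi\in\S_n(321)$ with
$S\subseteq\DES(\pi)$ is $C_{n-|S|}$ if $S$ is sparse, and $0$ otherwise.
\end{lemma}

\begin{proof}
Two consecutive descents form a $321$. Let $S=\{i_1<\dots<i_k\}$ be sparse. For
each $j$, delete from $\omega(\pi)$ the factor $UD$ preceding the $(i_j+1)$-th
$D$. What remains is a Dyck word of order $n-k$. Conversely, take any Dyck word
of order $n-k$ and insert $UD$ just before its $(i_j+1-j)$-th $D$ for each $j$.
The indices $i_j+1-j$ increase strictly and lie in $[n-k]$, so this is well
defined, and it inverts the deletion.
\end{proof}

\subsection{The bijections $\Upsilon$ and $\Psi$}

Call $(u,v)$ an \emph{arc} of $\pi$ if $u<v$ and $v$ immediately precedes $u$
in $\pi$. Parts (a) and~(b) below belong to the familiar correspondence between
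stack-sortable permutations and noncrossing partitions (see~\cite{Rea}).
Part~(c) is also observed in~\cite[Section~2.2]{LLY}.

\begin{lemma}\label{lem:arcs}
Let $\pi\in\S_n(231)$.
\begin{itemize}
\item[(a)] The last letters of the descending runs increase from left to right.
In particular, the arcs determine $\pi$.
\item[(b)] No two arcs $(u,v)$ and $(u',v')$ satisfy $u<u'<v<v'$.
\item[(c)] A letter $v\ge2$ is the top of an arc if and only if $v-1$ lies to
the right of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
A letter that is immediately followed by a larger one has no smaller letter to
its right. This gives (a) and the ``if'' part of~(c). If $(u,v)$ is an arc and
$v-1$ lies to the left of $v$, then $v-1,v,u$ is a $231$. In~(b), either
$v,v',u'$ or $u',v,u$ would be a $231$, according to which arc comes first.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:bij}}]
(i) Make $v$ the left child of $u$ when $(u,v)$ is an arc, and the right child
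of $v-1$ when $v-1$ lies to the left of $v$. By Lemma~\ref{lem:arcs}(c), each
$v\ge2$ has exactly one parent, which is smaller than $v$. We thus get a binary
tree with root $1$. Its left chains are the descending runs of $\pi$, and its
right chains are the sets of positions of the ascending runs of $\pi^{-1}$. Let
$\Upsilon(\pi)$ be this tree with its labels erased.

The labels can be restored one at a time. Suppose that $1,\dots,v-1$ have been
placed. If $v-1$ has a right child, that child is $v$. Otherwise $v$ is the
left child of some $u<v$. By Lemma~\ref{lem:arcs}(b), $u$ is the largest placed
label whose left child exists and is still unlabeled. So $\Upsilon(\pi)$
determines the arcs, and hence $\pi$. An injection between two sets of size
$C_n$ is a bijection.

(ii) For $\pi\in\S_n(231)$, let $k_v$ be the length of the descending run
starting with $v$, or $0$ if there is none. Then $k_1+\dots+k_v\le v$, with
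equality for $v=n$. So $\omega'(\pi)=UD^{k_1}\cdots UD^{k_n}$ is a Dyck word,
and $\LPK(\pi)=\{v:k_v\ge2\}$.

The run starting with $v$ consists of the $k_v$ largest letters of $[v]$ that
are not in runs starting below $v$. Indeed, a skipped letter would lie strictly
between the ends of an arc of this run, and its own run would start above $v$,
contradicting Lemma~\ref{lem:arcs}(b). Thus $\omega'$ is injective, hence
bijective. By Lemma~\ref{lem:dyck}(b), $\Psi=(\omega')^{-1}\circ\omega$
preserves $\LPK$.
\end{proof}

\section{Generating functions}\label{sec:gf}

All series in this section are formal. Let $R=\Q[x,y][[t]]$, an integral
domain.

\subsection{The pair $(\oar,\ear)$ over $\S_n(321)$}

Define $L:R[[z]]\to R$ by
\[
L\Bigl(\sum_{k\ge0}g_kz^k\Bigr)=\sum_{k\ge0}g_kC_kt^k\qquad(g_k\in R).
\]

\begin{lemma}\label{lem:L}
We have
\[
G+y=L\Bigl(\frac{y+cz}{1-(y-2)tz-Kz^2}\Bigr).
\]
\end{lemma}

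\begin{proof}
By Lemma~\ref{lem:sparse} and inclusion--exclusion, the number of
$\pi\in\S_n(321)$ with $\DES(\pi)=J$ is
\[
\sum_{S}(-1)^{|S\setminus J|}C_{n-|S|},
\]
summed over the sparse sets $S$ with $J\subseteq S\subseteq[n-1]$. View $S$ as
a tiling of a row of $n$ cells by monomers and by the dominoes $\{i,i+1\}$,
$i\in S$. It has $n-|S|$ tiles. Cut the dominoes with $i\in J$ in half. The row
falls into \emph{pieces}, whose lengths are those of the ascending runs. Give
weight $z$ to a monomer, $tz$ to a cut domino and $-tz$ to an uncut domino.
Give each piece a further factor $x$ or $y$ according as its length is odd or
even. Then $G$ is the image under $L$ of the total weight of all nonempty cut
tilings.

A piece is a possibly empty string of monomers and uncut dominoes, together
with a half domino at each cut end. Put $\alpha=1+tz$. The strings with $j$
monomers have total weight $z^j/\alpha^{j+1}$, and their lengths have the
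parity of $j$. Hence pieces with zero or two cut ends, and pieces with one cut
end, are counted respectively by
\[
f=\frac{y\alpha+xz}{\alpha^2-z^2}\quad\text{and}\quad
g=\frac{x\alpha+yz}{\alpha^2-z^2}.
\]
The nonempty tilings with no cut contribute $f-y$, and those with $k\ge1$ cuts
contribute $(tz)^kg^2f^{k-1}$. So $G+y$ is the image under $L$ of
\[
f+\frac{tzg^2}{1-tzf}=\frac{f+tz(g^2-f^2)}{1-tzf}
=\frac{y\alpha+xz+tz(x^2-y^2)}{\alpha^2-z^2-tz(y\alpha+xz)},
\]
where we used $g^2-f^2=(x^2-y^2)/(\alpha^2-z^2)$. This is the stated fraction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:gf}~(i)}]
Since $(y-2)^2t^2+4K=\Delta$, the denominator in Lemma~\ref{lem:L} is
$(1-\lambda_1z)(1-\lambda_2z)$, where
$\lambda_{1,2}=\frac12\bigl((y-2)t\pm\sqrt\Delta\bigr)\in R$. As
$\lambda_1-\lambda_2$ is a unit, we may define $P_1,P_2\in R$ by
\[
P_1+P_2=c,\qquad P_1\lambda_1+P_2\lambda_2=Ky.
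\]
Because $\lambda_1\lambda_2=-K$, we have
\[
\frac{K(y+cz)}{(1-\lambda_1z)(1-\lambda_2z)}
=\frac{P_1\lambda_1}{1-\lambda_1z}+\frac{P_2\lambda_2}{1-\lambda_2z}.
\]
Put $\xi_i=\sqrt{1-4t\lambda_i}$. The generating function of the Catalan
numbers gives $2t\lambda_iL\bigl(1/(1-\lambda_iz)\bigr)=1-\xi_i$, and we obtain
the closed form
\begin{equation}\label{eq:closed}
2tK(G+y)=c-P_1\xi_1-P_2\xi_2.
\end{equation}

To remove the square roots, we use the identity
\[
P_1P_2(v_1-v_2)^2=(P_1+P_2)(P_1v_1^2+P_2v_2^2)-(P_1v_1+P_2v_2)^2
\]
twice. First take $v_i=\lambda_i$, and recall that
$\lambda_i^2=(y-2)t\lambda_i+K$. This gives
\[
P_1P_2\Delta=K\bigl(c^2+(y-2)tyc-Ky^2\bigr)=Ke.
\]
Next take $v_i=\xi_i$, and put $\theta=(\xi_1-\xi_2)^2$. By~\eqref{eq:closed},
\[
P_1P_2\theta=c(c-4tKy)-\bigl(c-2tK(G+y)\bigr)^2=-4tKH.
\]
Therefore $e\theta=-4t\Delta H$. On the other hand,
\[
0=\theta^2-2(\xi_1^2+\xi_2^2)\theta+(\xi_1^2-\xi_2^2)^2
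=\theta^2-4\rho\theta+16t^2\Delta.
\]
Multiplying by $e^2$ and dividing by $16t\Delta$ yields~\eqref{eq:G}. For $y=1$
we have $K=1+tx$, $H=KH_1$ and $e=Ke_1$, which gives~\eqref{eq:A}.
\end{proof}

\subsection{The pair $(\lpk_e,\lpk_o)$ over $\S_n(321)$}

Consider the words $UD^{k_1}\cdots UD^{k_n}$, $n\ge0$, in which no prefix has
more $D$'s than $U$'s. The \emph{height} of such a word is
$h=n-k_1-\dots-k_n$. Give it the weight $t^nu^h$, times $x$ for each even $v$
with $k_v\ge2$, and times $y$ for each odd $v$ with $k_v\ge2$. Let $F_0(u)$ and
$F_1(u)$ be the total weights of the words with $n$ even and with $n$ odd. Put
$E=F_0(0)$ and $O=F_1(0)$. By Lemma~\ref{lem:dyck}(b),
\[
N=E+O.
\]

\begin{lemma}\label{lem:kernel}
Put $q_1=1+E+atO$ and $q_2=1-tO-bt^2E$. There are $p,r,s\in R$ such that
\begin{align}
q_2u^2-q_1u+\kappa E&=q_2(u^2-su+p),\label{eq:quad}\\
(u-1)^2-t^2(u^2+a)(u^2+b)&=(u^2-su+p)(r-t^2su-t^2u^2).\label{eq:fact}
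\end{align}
\end{lemma}

\begin{proof}
Appending a block $UD^k$ of even index to a word of height $h$, in all possible
ways, replaces $u^h$ by
\[
t\bigl(u^{h+1}+u^h+x(u^{h-1}+\dots+u+1)\bigr)=t\,\frac{(u^2+a)u^h-x}{u-1}.
\]
For a block of odd index, $x$ and $a$ become $y$ and $b$. Hence
\begin{align*}
(u-1)(F_0(u)-1)&=t(u^2+a)F_1(u)-txF_1(1),\\
(u-1)F_1(u)&=t(u^2+b)F_0(u)-tyF_0(1).
\end{align*}
Setting $u=0$ gives $txF_1(1)=E-1+atO$ and $tyF_0(1)=O+btE$. Let $W$ be the
left side of~\eqref{eq:fact}. Eliminating $F_1(u)$, we find
\[
WF_0(u)=(u-1)(u-E-atO)-t(u^2+a)(O+btE)=q_2u^2-q_1u+\kappa E.
\]

Since $q_2$ is a unit of $R$, equation~\eqref{eq:quad} defines $s$ and $p$.
Since $F_0(u)$ is a unit of $\Q[x,y,u][[t]]$, the quadratic $u^2-su+p$ divides
$W$ in that ring. It therefore also divides, in that ring, the remainder of $W$
on division by $u^2-su+p$ in $R[u]$. In a nonzero multiple of $u^2-su+p$, the
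coefficient of the lowest power of $t$ has degree at least $2$ in $u$. So the
remainder is zero. The quotient has the form shown in~\eqref{eq:fact}, because
$W$ has leading term $-t^2u^4$ and no term in $u^3$.
\end{proof}

Put $w=1-t^2s^2$. Comparing coefficients in~\eqref{eq:fact} gives
\begin{equation}\label{eq:coef}
r-t^2p=w-(a+b)t^2,\qquad s(r+t^2p)=2,\qquad pr=\kappa.
\end{equation}
It remains to express $w$ in terms of $N$.

\begin{lemma}\label{lem:w}
We have $w\ell=tdm$.
\end{lemma}

\begin{proof}
For any $X,Y,Z$, multiplying out and using~\eqref{eq:coef} shows that
\begin{multline}\label{eq:conic}
(X-sY+pZ)(rZ-t^2sY-t^2X)\\
=(Y-Z)^2-t^2(X+aZ)(X+bZ)-w(Y^2-XZ).
\end{multline}
We choose
\[
X=\kappa(1+atN),\qquad Y=\kappa(1-tN),\qquad Z=Y-xt(1-bt).
\]
Since $X=\kappa x-aY$ and $aq_2+q_1-\kappa E=x$, equation~\eqref{eq:quad} gives
\[
q_2(X-sY+pZ)=q_2X-q_1Y+\kappa EZ=\kappa x\bigl(q_2-(1-tN)-t(1-bt)E\bigr).
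\]
The last bracket is zero because $N=E+O$. So the left side of~\eqref{eq:conic}
vanishes.

On the right side, $X+aZ=x(1-at)$ and $X+bZ=x(1-at)-dZ$. Therefore
\begin{align*}
(Y-Z)^2-t^2(X+aZ)(X+bZ)
&=xt^2\bigl(x(1-bt)^2-x(1-at)^2+d(1-at)Z\bigr)\\
&=xt^2d\bigl(xt(2-at-bt)+(1-at)Z\bigr)\\
&=xt^2d\bigl(\kappa xt+(1-at)Y\bigr)=\kappa xt^2dm.
\end{align*}
Also $Y-X=-\kappa xtN$, so
\[
Y^2-XZ=X(Y-Z)+Y(Y-X)=\kappa xt\ell.
\]
Thus \eqref{eq:conic} reads $0=\kappa xt(tdm-w\ell)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:gf}~(ii)}]
Multiply $(r+t^2p)^2=(r-t^2p)^2+4t^2pr$ by $t^2s^2=1-w$ and
apply~\eqref{eq:coef}. This gives
$4t^2=(1-w)\bigl((w-(a+b)t^2)^2+4t^2\kappa\bigr)$, that is,
\[
(1-w)\bigl(w^2-2(a+b)t^2w+d^2t^4\bigr)=4t^2w.
\]
This is Descartes' resolvent cubic for the quartic $W$. Multiply it by
$\ell^3$, replace $w\ell$ by $tdm$, and divide by $t^2d$. The result
is~\eqref{eq:M}. As $\ell$ is quadratic and $m$ is linear in $M$, its degree is
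$6$, with leading coefficient $-t^5d\kappa^3$.
\end{proof}

\section*{Appendix. The two equations expanded}

We match Theorem~\ref{thm:gf} with the September 2024 arXiv version
of~\cite{LLY}. The proofs above do not use this comparison.

Put $B=2tyK-c$, so that $H=tKG^2+BG+ty^2K$. Then \eqref{eq:G} is
$\sum_{i=0}^4\alpha_iG^i=0$, where
\begin{gather*}
\alpha_4=t^3\Delta K^2,\qquad \alpha_3=2t^2\Delta KB,\qquad
\alpha_2=t\bigl(\Delta B^2+2t^2y^2\Delta K^2+\rho eK\bigr),\\
\alpha_1=B\bigl(2t^2y^2\Delta K+\rho e\bigr),\qquad
\alpha_0=t\bigl(t^2y^4\Delta K^2+y^2\rho eK+e^2\bigr).
\end{gather*}
Likewise, substituting
\[
\ell=\kappa tM^2+(2\kappa t+at-1)M+t(\kappa+d),\qquad m=1+at^2-t(1-at)M
\]
turns \eqref{eq:M} into $\sum_{i=0}^6\beta_iM^i=0$.

Equation~\eqref{eq:A} expands to the equation for $A$
in~\cite[Theorem~1.6]{LLY}. The $\alpha_i$ and $\beta_i$ agree term by term
with those in the appendix of~\cite{LLY}, once three misprints there are
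corrected:
\begin{itemize}
\item in $\alpha_2$, the term $tx(15x^2-11y^2)$ should be
$tx(15x^2-11y^2-8y)$;
\item in $\beta_1$, the factor $t^{10}t$ should be $t^{10}$;
\item in $\beta_1$, the term $t(xy-x+y)$ should be $t(xy-x^2-x+y)$.
\end{itemize}
The first correction is confirmed at $y=1$ by the equation for $A$ printed
in~\cite{LLY}. The third is confirmed by substituting $M=t+(1+x)t^2+\cdots$ and
taking the coefficient of $t^2$.

\end{document}
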